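\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\calF}{{\mathcal{F}}}
\newcommand{\calI}{{\mathcal{I}}}
\newcommand{\calM}{{\mathcal{M}}}
\newcommand{\calT}{{\mathcal{T}}}
\newcommand{\calW}{{\mathcal{W}}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sing}{\operatorname{Sing}}
\begin{document}
\title[Lipschitz and Whitney equisingularity]{Lipschitz triviality and the Whitney conditions for non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In~\cite{Wh} Whitney showed that every complex analytic set has a stratification satisfying the conditions which now carry his name. Teissier~\cite{Te} proved that there is a coarsest one, the \emph{canonical stratification}, and described it by the constancy of polar multiplicities. The Whitney conditions imply topological triviality, but the converse fails already for isolated singularities~\cite{BS}. For non-isolated singularities the usual invariants see even less. Fern\'andez de Bobadilla~\cite{FdB} found families with $3$-dimensional critical set whose Milnor fibration and L\^e numbers are constant while their strata split. They belong to the class studied by Fern\'andez de Bobadilla and Marco-Buzun\'ariz in~\cite{FM}.

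It is natural to ask whether the metric sees all the strata, that is, whether \emph{bi-Lipschitz triviality implies Whitney equisingularity}. This is known for curves, and for normal surfaces by the work of Neumann and Pichon~\cite{NP}. In higher dimension the attention has gone to the multiplicity, which is not a bi-Lipschitz invariant in general~\cite{BFSV}. For hypersurfaces, counterexamples to its topological invariance have been announced~\cite{OA}. Its invariance under ambient bi-Lipschitz maps is the \emph{metric Zariski conjecture}, recently proved in $\CC^4$ by Sampaio~\cite{Sa2}. The Whitney conditions ask for much more: the constancy of every polar multiplicity of every stratum. We show that, nevertheless, the only possible obstruction is one about ordinary multiplicities.

Call \emph{false cone} an irreducible affine algebraic variety $Y\ni O$ which is not a cone with vertex $O$, but has a bi-Lipschitz homeomorphism onto an algebraic cone taking $O$ to the vertex. Let $X$ be a complex analytic germ of any dimension and codimension, with arbitrary singularities, and let $T\subset X$ be smooth. We prove the following:
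\begin{enumerate}
\item If $X$ is bi-Lipschitz trivial along $T$, then either $T$ lies in a canonical stratum, or a limit of rescalings of $X$ has a false cone as a component (see Theorem~\ref{sets}).
\item For ambient triviality of hypersurfaces, the metric Zariski conjecture excludes the second alternative. We exclude it unconditionally, in every dimension, when the components of $X$ have multiplicity at most $3$ (see Theorem~\ref{hypersurfaces}).
\item If the trivialisation also respects the size of a system of equations of $X$, then $T$ lies in a canonical stratum, even when the trivialisation is only bi-H\"older with exponent close enough to $1$ (see Theorem~\ref{holder}).
\end{enumerate}

A false cone $Y$ gives a family $tY$ of uniformly bi-Lipschitz equivalent germs whose multiplicity jumps at $t=0$. So (1) reduces the question on the Whitney conditions to a question on equimultiplicity. We have not been able to settle the latter, and leave it as a conjecture.

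\medskip
\noindent\textbf{Conjecture.} \emph{There are no false cones.}
\medskip

All three results come from one valuative criterion (Theorem~\ref{criterion}), in which no topology is involved. Recording the leading terms of the differences of several points over a valued field is suggested by the risometries of Halupczok~\cite{Ha} and of Bradley-Williams and Halupczok~\cite{BH}, although we use none of their results. Limits of rescaled bi-Lipschitz maps are used as in~\cite{Sa1}, and the invariance of the multiplicity was reduced to the case of cones in~\cite{FS} and~\cite{FFS}. Equivalences which respect the size of the equations were studied in~\cite{RT} and~\cite{BF}.

The paper is organised as follows. In Section~\ref{secfield} we pass to a field of Hahn series, and split the real exponents into \emph{fixed} ones and the rest, in such a way that no non-zero rational number is fixed. A trivialisation provides a large set of points at which the equations have fixed order. In Sections~\ref{secinitial} and~\ref{secconf} we deduce that the limit shapes of finite configurations of points are weighted homogeneous. This is the heart of the argument. In Section~\ref{secconical} we show that the property passes to normal cones and intersections, and in Section~\ref{secstrat} we build a Whitney stratification with these operations alone. Sections~\ref{secideals} and~\ref{secsets} contain the main theorems, and the last section gives two examples.

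\subsection{Terminology}
Subsets of $\CC^n$ carry the restricted Euclidean distance, and $B(x,\epsilon)$ is a Euclidean ball. Cones have their vertex at the origin $O$. A \emph{Puiseux arc} is a vector of convergent Puiseux series in a real variable $t>0$.

Let $k$ be algebraically closed of characteristic $0$, and $e\in\QQ^M$. A subset of $k^M$ is \emph{$e$-homogeneous} if it is invariant under
\[y\mapsto(\chi(e_1)y_1,\dots,\chi(e_M)y_M)\]
for all homomorphisms $\chi:\QQ\to k^*$. We write this action as $\lambda^ey$. The group is a torus, so the irreducible components of a closed $e$-homogeneous set are $e$-homogeneous.

\section{Asymptotic numbers}
\label{secfield}

Take positive real numbers $t_j\to0$ and a non-principal ultrafilter $\omega$. For a complex sequence $z=(z_j)$ put
\[v(z):=\lim_\omega\frac{\log|z_j|}{\log t_j},\qquad K:=\{v>-\infty\}/\{v=\infty\}.\]
This is Robinson's field of asymptotic numbers. It is algebraically closed and spherically complete, with value group $\RR$ (see~\cite{Lu},~\cite{TW}). Write $t^\gamma$ for the class of $(t_j^\gamma)$, and choose a field of representatives $k\supset\CC$ of the residue field. By Kaplansky's theorem~\cite{Ka}, $K$ is the field of Hahn series $k((t^\RR))$. It contains the convergent Puiseux series, and on them $v$ is the order. Residues are denoted by a bar.

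The valuation of a vector is the least valuation of its coordinates. Put $\calM:=\{x\in K^n:v(x)>0\}$. A holomorphic germ at $O$ can be evaluated on $\calM$ term by term, and its value is the limit of the values of its Taylor polynomials.

Choose once and for all a $\QQ$-linear map $u:\RR\to\QQ$ with $u(1)=1$. Its fibres are dense in $\RR$. We call \emph{fixed} the elements of $\ker u\cup\{\infty\}$. The subfield $K_0:=k((t^{\ker u}))$ is algebraically closed and spherically complete. In particular it is closed, so holomorphic germs send $\calM\cap K_0^n$ into $K_0$.

\begin{definition}
A \emph{frame} is a set $\calF=\Phi^{-1}(\calM\cap K_0^n)$, where $\Phi:\calM\to\calM$ is a bijection with $v(\Phi(x)-\Phi(y))=v(x-y)$ for all $x,y$.
\end{definition}

\begin{lema}
\label{frame}
A frame has the following properties.
\begin{enumerate}
\item If $a,a'\in\calF$ then $v(a-a')$ is fixed.
\item If $x\in\calM$, $a\in\calF$, and $v(x-a)$ is finite and fixed, then $v(x-a')>v(x-a)$ for some $a'\in\calF$.
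\item Any chain of balls $\{v(x-a)\geq\rho\}$, with $a\in\calF$ and $\rho>0$, has a common point in $\calF$.
\end{enumerate}
\end{lema}
\begin{proof}
We may assume that $\Phi$ is the identity. The first property is clear. For the second, add to $a$ the leading term of $x-a$. The third is the spherical completeness of $K_0$.
\end{proof}

\section{Initial varieties}
\label{secinitial}

Let $Z\subset K^M$ be an irreducible closed algebraic subvariety of dimension $N$, and $w\in\RR^M$. Put $Z(w):=\{y\in Z:v(y_i)\geq w_i\text{ for all }i\}$. The \emph{reduction} of $y\in Z(w)$ is $(\overline{t^{-w_i}y_i})_i$, and the set of all reductions is the \emph{initial variety} $\ini_wZ\subset k^M$. We use the following standard facts. For the first three see~\cite[\S4 and \S10]{Gu} and~\cite[\S2.4]{MS}, applied to the projective closure of $Z$.
\begin{enumerate}
\item[(A)] The set $\ini_wZ$ is Zariski closed, and is empty or of pure dimension $N$.
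\item[(B)] For $e\in\QQ^M$ and all small $s>0$, the set $\ini_{w+se}Z$ is the flat limit $\lim_{\lambda\to0}\lambda^{-e}\ini_wZ$.
\item[(C)] If $Z$ is defined over the convergent Puiseux series and $w$ is rational, then the complex points of $\ini_wZ$ are the reductions of the Puiseux arcs in $Z(w)$.
\item[(D)] Let $h$ be a polynomial over $k$. The points of $Z(w)$ whose reduction satisfies $h\neq0$ form an affinoid. If it is not empty, the valuation of any polynomial mapping attains a maximum on it, possibly $\infty$ \cite[7.3.4, Lemma~7]{BGR}.
\end{enumerate}

Let $Z'\subset K^{M+1}$ be the graph of a polynomial function on $Z$, and use coordinates $(y,z)$ on $k^M\times k$. We say that $(w,\kappa)$ is \emph{critical} if $\ini_{(w,\kappa)}Z'$ has a component on which $z\not\equiv0$ and on which the projection to $k^M$ is generically finite.

\begin{lema}
\label{bending}
Let $\calW$ be an open subset of a rational subspace of $\RR^M$, and $L\in\RR$. Assume that, for $w\in\calW$ and $\kappa<L$,
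\begin{enumerate}
\item $\ini_wZ$ is $u(w)$-homogeneous,
\item if $(w,\kappa)$ is critical and $u(w)=0$, then $u(\kappa)=0$.
\end{enumerate}
Then $\ini_{(w,\kappa)}Z'$ is $(u(w),u(\kappa))$-homogeneous for all $w\in\calW$ and $\kappa<L$.
\end{lema}
\begin{proof}
Take $w\in\calW$ and put $e:=u(w)$, $V:=\ini_wZ$ and $V_\kappa:=\ini_{(w,\kappa)}Z'\subset V\times k$. Call $\kappa$ good if the conclusion holds for it. For $\kappa\ll0$ we have $V_\kappa=V\times\{0\}$, so $\kappa$ is good. If $\kappa$ is good and $s>0$ is small, then by (B) the set $V_{\kappa+s}$ is homogeneous for both $(e,u(\kappa))$ and $(0,1)$, so $\kappa+s$ is good. Hence, if the lemma fails for $w$, there is a smallest $\kappa<L$ which is not good.

Let $P\times\{\infty\}$ be the part at infinity of the closure of $V_\kappa$ in $V\times\PP^1$. By (B), for small $s>0$ the set $V_{\kappa-s}$ is $(0,1)$-homogeneous and $P=\{y:(y,1)\in V_{\kappa-s}\}$. Therefore $P$ is $e$-homogeneous and $\dim P<N$. The projection $V_\kappa\to V$ is finite over $V\setminus P$.

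Let $W$ be a component of $V_\kappa$ which is not $(e,u(\kappa))$-homogeneous. If it were not generically finite over its image, it would be the product of $k$ with a component of $P$, and hence homogeneous. So $W$ dominates a component $V'$ of $V$. Let
\[z^\delta+b_1z^{\delta-1}+\dots+b_\delta\]
be the minimal polynomial of $z|_W$ over $k(V')$. By finiteness its coefficients are regular on the smooth $e$-homogeneous set $V^\circ:=V'_{reg}\setminus P$, and over $V^\circ$ its zero set is $W$. Thus we have finite expansions
\[b_i(\lambda^ey)=\sum_{\beta\in\QQ}b_{i,\beta}(y)\lambda^\beta,\qquad y\in V^\circ.\]
As $W$ is not homogeneous, some $b_{i,\beta}\neq0$ has $\beta/i\neq u(\kappa)$.

Suppose that the least $\alpha$ of the ratios $\beta/i$ with $b_{i,\beta}\neq 0$ differs from $u(\kappa)$. The limit of $\lambda^{-(e,\alpha)}V_\kappa$ contains the set
\[\{(y,z)\in V^\circ\times k:\ z^\delta+\textstyle\sum_ib_{i,i\alpha}(y)z^{\delta-i}=0\},\]
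and not all the $b_{i,i\alpha}$ vanish. By (A) and (B), the pair $(w+se,\kappa+s\alpha)$ is critical for all small $s>0$. Choose $s$ with $u(s)=-1$. Then $u(w+se)=0$ and $u(\kappa+s\alpha)=u(\kappa)-\alpha\neq0$, contrary to (2).

In the remaining case the greatest ratio $\alpha$ differs from $u(\kappa)$. The same argument applies with the direction $-(e,\alpha)$ and with $u(s)=1$.
\end{proof}

\section{Configurations}
\label{secconf}

Let $g:(\CC^n,O)\to(\CC^r,O)$ be holomorphic, $X:=g^{-1}(O)$, and let $c:(\CC,0)\to(\CC^n,O)$ be a holomorphic arc, which we also view as a point of $\calM$. In this section and the next two we assume:
\begin{equation}
\label{hyp}
\text{there is a frame $\calF\ni c$ such that $v(g(a))$ is fixed for every $a\in\calF$.}\tag{$*$}
\end{equation}

Take $0<\epsilon<v(c)$ and $L>0$. Let $\hat g$ be a Taylor polynomial of $g$ such that $v(g(x)-\hat g(x))\geq L$ whenever $v(x)\geq\epsilon$.

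Consider variables $x_1,\dots,x_p\in K^n$ and $\eta_1,\dots,\eta_q\in K^r$. A \emph{system with $m$ equations}, where $m\leq q$, is a list of the following functions, called its \emph{blocks}:
\begin{itemize}
\item all the vectors $x_i-c$, $x_i-x_j$ and $\eta_l$,
\item finitely many vectors $x_i-a$ with $a\in\calF$, repetitions being allowed,
\item for each $l\leq m$, one scalar $\eta_l\cdot\hat g(x_{i(l)})$.
\end{itemize}
The blocks embed $K^{np+rq}$ as a closed subvariety $Z$ of an affine space. A weight $w$ is \emph{admissible} if it is constant on each block, greater than $\epsilon$ on the $x_i-c$, zero on the $\eta_l$, and smaller than $L$ on the scalars.

\begin{prop}
\label{systems}
For any system and any admissible $w$, the variety $\ini_wZ$ is $u(w)$-homogeneous.
\end{prop}
\begin{proof}
We argue by induction on $m$, for all systems at once.

\textsc{The case $m=0$}. A homomorphism $\chi:\QQ\to k^*$ defines an automorphism
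\[\tau\Big(\sum a_\gamma t^\gamma\Big):=\sum\chi(u(\gamma))a_\gamma t^\gamma\]
of $K$. Let $A\subset\calF$ be the finite set formed by $c$ and the other points occurring in the system, with some ordering. For $x\in K^n$ let $b(x)$ be the first $b\in A$ which maximises $v(x-\tau b)$, and put $\psi(x):=x-\tau b(x)+b(x)$. Then $\psi(\tau a)=a$ for $a\in A$. We claim that
\begin{equation}
\label{riso}
v\big(\psi(x)-\psi(x')-(x-x')\big)>v(x-x')\qquad\text{for }x\neq x'.
\end{equation}
This is clear unless $b:=b(x)$ and $b':=b(x')$ differ. In that case $v(x-x')\leq v(x-\tau b)$, since otherwise $x$ and $x'$ would have the same distances to all points of $\tau A$. Likewise $v(x-x')\leq v(x'-\tau b')$, and so $v(b-b')\geq v(x-x')$. As $v(b-b')$ is fixed, $\tau$ does not change the leading term of $b-b'$. This proves~(\ref{riso}). Consequently, replacing each $x_i$ by $\psi(\tau x_i)$ multiplies the reduction of a block of weight $\gamma$ by $\chi(u(\gamma))$, as required.

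\textsc{The inductive step}. Let $Z$ come from a system with $m<q$ equations, put $N:=\dim Z$, and let $Z'$ be the graph of $\eta_{m+1}\cdot\hat g(x_i)$. By Lemma~\ref{bending} it is enough to take an admissible critical pair $(w,\kappa)$ with $u(w)=0$, and to prove that $\kappa$ is fixed.

Since the pair is critical there is a polynomial $h$ over $k$ such that
\[W:=\ini_{(w,\kappa)}Z'\cap\{h\neq0\}\]
is not empty, $z$ has no zeros on $W$, and the fibres of $\ini_{(w,\kappa)}Z'\to\ini_wZ$ which meet $W$ are finite. Let $\calT$ be the set of points $(x,\eta)$ of $Z'(w,\kappa)$ with reduction in $W$.

\emph{We claim that $\calT$ contains a point $(a,\eta)$ with $a\in\calF^p$.} For $a\in\calF^p$ let $\rho(a)$ be the maximum of $v(x-a)$ on $\calT$, which exists by (D). Assume that it is always finite, and consider the balls $\{v(x-a)\geq\rho(a)\}$ in $K^{np}$. By Lemma~\ref{frame}(3) a chain of such balls has a common point $a'\in\calF^p$. Each ball of the chain is centred at $a'$ and meets the projection of $\calT$, so it contains the ball attached to $a'$. By Zorn's lemma there is a minimal ball. Let it be attached to $a$, and put $\rho:=\rho(a)$.

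The number $\rho$ is not fixed. Otherwise take a point of $\calT$ with $v(x-a)=\rho$. Applying Lemma~\ref{frame}(2) to those $x_j$ with $v(x_j-a_j)=\rho$ gives $a'\in\calF^p$ with $v(x-a')>\rho$, and hence a smaller ball.

Now add to both systems the blocks $x_j-a_j$, for $1\leq j\leq p$, with weight $\rho$. Call $\tilde V$ and $\tilde V'$ the new initial varieties, and $\xi$ the new coordinates. We have $u(w)=0\neq u(\rho)$, so by induction $\tilde V$ is invariant under scaling of $\xi$ alone. The same then holds for
\[Q:=\{(y,z,\xi):\ (y,z)\in W,\ (y,\xi)\in\tilde V\}.\]
The map $Q\to\tilde V$ has finite fibres, so $\dim Q\leq N$. The set $\tilde V'\cap\{h\neq0\}$ is a non-empty closed subset of $Q$, of pure dimension $N$ by (A). It is therefore a union of components of $Q$, and it is invariant under scaling of $\xi$. Being closed in $Q$, it contains a point with $\xi=0$. Such a point is the reduction of a point of $\calT$ with $v(x-a)>\rho$. This contradicts the definition of $\rho$ and proves the claim.

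Take $(a,\eta)$ as in the claim. Since $z\neq0$ on $W$ we have $v(\hat g(a_i))\leq\kappa$. Suppose that the inequality is strict. Adding to $\eta_{m+1}$ vectors of valuation $\kappa-v(\hat g(a_i))>0$, we can give any value to $z$ without changing $y$. This contradicts the finiteness of the fibres. Hence $\kappa=v(\hat g(a_i))$. Since $\kappa<L$, it equals $v(g(a_i))$, which is fixed by~(\ref{hyp}).
\end{proof}

\section{Conical germs}
\label{secconical}

We return to complex geometry. Consider a space $(\CC^n)^p\times E_1\times\dots\times E_q$, where the $E_l$ are vector spaces, with coordinates $x_i$ and $e_l$. Its \emph{blocks} are the vectors $x_i-c(t)$, $x_i-x_j$ and $e_l$. A weight $w$ assigns a positive rational number $w_b$ to each block $b$.

Let $Z$ be an analytic germ at the origin of this space. The \emph{$w$-limit} of a Puiseux arc $\zeta$ in $Z$ is the limit of $(t^{-w_b}b(\zeta(t)))_b$ as $t\to0$, when it exists. Let $L_w(Z)$ be the set of all $w$-limits.

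\begin{definition}
The germ $Z$ is \emph{conical} if $L_w(Z)$ is $w$-homogeneous for every $w$.
\end{definition}

\begin{lema}
\label{graph}
Let $\Gamma\subset\CC^n\times\CC^r$ be the graph of $g$. Then $\Gamma^p$ is conical for every $p$.
\end{lema}
\begin{proof}
Given $w$, take $\epsilon$ smaller and $L$ larger than all its entries. Consider the system with $r$ equations for each $x_i$ and no points of $\calF$ other than $c$. Give to these $r$ scalars the weight of the block $g(x_i)$. Intersect the initial variety with the locus where, for each $i$, the $r$ corresponding vectors $\bar\eta_l$ form the standard basis. By (C) the complex points of this slice form $L_w(\Gamma^p)$. Since $u(w)=w$, Proposition~\ref{systems} gives the result.
\end{proof}

\begin{lema}
\label{limits}
Let $Z$ have pure dimension $N$. Then $L_w(Z)$ is a closed analytic set, empty or of pure dimension $N$. Each of its points is the $w$-limit of an arc avoiding any given nowhere dense analytic subset of $Z$.
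\end{lema}
\begin{proof}
Write $t=\theta^l$, where $lw$ is integral. Near $\theta=0$ the set
\[\{((t^{-w_b}b(\zeta))_b,\theta):\ \zeta\in Z,\ \theta\neq0\}\]
is defined by equations which are holomorphic across $\theta=0$, because the weights are positive. Its closure is analytic of pure dimension $N+1$, with no component in $\theta=0$. By curve selection, $L_w(Z)$ is the part of the closure where $\theta=0$, and the curves can avoid the given subset.
\end{proof}

Let $b$ be one of the blocks $x_i-x_j$ or $e_l$. Introduce a new vector variable $e$ and a new scalar variable $\sigma$, and let $\tilde Z$ be the closure of
\[\{(\zeta,e,\sigma):\ \zeta\in Z,\ \sigma\neq0,\ b(\zeta)=\sigma e\}.\]
The \emph{normal cone} is $N_bZ:=\tilde Z\cap\{\sigma=0\}$. If $Z$ has pure dimension $N$, so does $N_bZ$. It is invariant under scaling of $e$, and its projection to $Z$ is $Z\cap\{b=0\}$.

\begin{prop}
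\label{operations}
Let $Z$ be irreducible and conical. Then all irreducible components of $N_bZ$ and of $Z\cap\{b=0\}$ are conical.
\end{prop}
\begin{proof}
We make three observations.

(i) \emph{The components of a pure-dimensional conical germ are conical.} By Lemma~\ref{limits}, the limit set of a component is a union of components of the whole limit set.

(ii) \emph{If a germ $Z$ is conical, so is $Z\cap\{b=0\}$.} Take an arc in the intersection having a $w$-limit, and a homomorphism $\chi:\QQ\to\CC^*$. Replace $w_b$ by a large number $\kappa$. We obtain an arc in $Z$ on which $b$ has order at least $\kappa$, and whose other blocks have their limits transformed by $\chi$. By the \L ojasiewicz inequality and subanalytic choice, there is an arc in $Z\cap\{b=0\}$ which agrees with it to order $\nu\kappa$, where $\nu>0$ depends only on $Z$ and $b$. For large $\kappa$ this arc has the required $w$-limit.

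(iii) \emph{The germ $\tilde Z$ is conical.} By Lemma~\ref{limits} it suffices to transform the $w$-limit of an arc $(\zeta,e,\sigma)$ on which $\sigma$ has finite order $\nu$. Use that $Z$ is conical, with weight $\max(w_b,w_e+\nu)$ on $b$, to obtain an arc $\zeta^*$ whose limit is transformed by $\chi$. Then $\sigma^*:=\chi(\nu)\sigma$ and $e^*:=b(\zeta^*)/\sigma^*$ complete it to the required arc.

Together these show that each component $N'$ of $N_bZ$ is conical, and so is $N'\cap\{e=0\}$. The latter is the projection of $N'$, hence irreducible. Every component of $Z\cap\{b=0\}$ is one of these projections.
\end{proof}

Let $\calI$ be the smallest class of irreducible germs which contains $\Gamma$ and is closed under the following operations:
\begin{itemize}
\item taking products,
\item passing to a component of $N_bZ$ or of $Z\cap\{b=0\}$,
\item omitting a variable $e_l$ which vanishes on $Z$, or a variable $x_j$ which equals another $x_i$ on $Z$.
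\end{itemize}
This class depends only on $g$, and not on $c$.

\begin{prop}
\label{contains}
Every germ $Y\subset\CC^n$ belonging to $\calI$ contains the arc $c$.
\end{prop}
\begin{proof}
The last two operations commute with taking the product with an irreducible germ. Hence every member of $\calI$ is obtained from some $\Gamma^p$ by these two alone. By Lemma~\ref{graph} and Proposition~\ref{operations} it is conical.

If $Y$ does not contain $c$, the distance from $c(t)$ to $Y$ has a positive rational order $\rho$. Then $L_\rho(Y)$ is closed, not empty, and misses the origin. Such a set is not invariant under scaling.
\end{proof}

\section{A stratification of $X$}
\label{secstrat}

Call a germ in $\CC^n$ \emph{intrinsic} if all its irreducible components belong to $\calI$. The empty germ is intrinsic. So is $X=\Gamma\cap\{e=0\}$, and so are finite unions and intersections of intrinsic germs. If a member of $\calI$ has a single variable $x$ and is invariant under scaling of the variables $e_l$, then its projection to $\CC^n$ is obtained by setting them to zero, and belongs to $\calI$.

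Let $Y\subset\CC^n$ belong to $\calI$ and have dimension $d$. The fibre of $N_{x_1-x_2}(Y\times Y)$ over $y\in Y$ is the cone of limits of secant vectors at $y$. Let $C^m(Y)$ be the $m$-fold fibre product of this normal cone over $Y$. Its components belong to $\calI$. One of them is the closure $T^m(Y)$ of the set of $m$-tuples of tangent vectors at smooth points. The others lie over $\Sing Y$.

\begin{lema}
\label{sing}
The germ $\Sing Y$ is intrinsic.
\end{lema}
\begin{proof}
We show that it is the union of the projections of the components of $C^{d+1}(Y)$ other than $T^{d+1}(Y)$. At a point $y$ outside this union, any $d+1$ limits of secant vectors are linearly dependent, so all of them lie in one $d$-plane. The orthogonal projection to that plane is injective on $Y$ near $y$. An injective holomorphic map from a germ of pure dimension $d$ to $\CC^d$ is an isomorphism, so $y$ is a smooth point.
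\end{proof}

\begin{lema}
\label{bad}
Let $S\subset\CC^n$ belong to $\calI$, with $\dim S<d$. There is an intrinsic germ $B(Y,S)\subsetneq S$ such that $(Y_{reg}\setminus S,S)$ satisfies Whitney's condition (b) at every smooth point of $S$ outside $B(Y,S)$.
\end{lema}
\begin{proof}
Consider the normal cone $E:=N_{y-s}(T^d(Y)\times S)$, with points $(s,e_1,\dots,e_d,e)$. Here the $e_i$ are limits of tangent vectors to $Y$, and $e$ is a limit of vectors along secants joining $Y$ to $S$. Condition (b) holds at a smooth point $s\in S$ if and only if
\begin{equation}
\label{wedge}
e_1\wedge\dots\wedge e_d\wedge e=0
\end{equation}
on the fibre of $E$ over $s$. Let $B(Y,S)$ be the union of the projections of those components of $E$ which do not project onto $S$. By~\cite{Wh}, condition (b) holds outside a nowhere dense analytic subset of $S$. Hence~(\ref{wedge}) holds identically on all the other components.
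\end{proof}

\begin{theo}
\label{criterion}
Under the assumption~(\ref{hyp}), the arc $c$ is contained in the canonical stratum of $X$ through $O$.
\end{theo}
\begin{proof}
Put $X_{\dim X}:=X$. Given $X_i$ for $i\geq j$, let $X_{j-1}$ be the union of the following germs:
\begin{itemize}
\item the components of $X_j$ of dimension smaller than $j$,
\item the intersections of two different components of $X_j$,
\item the germs $\Sing S$ and $B(Y,S)$, where $S$ is a $j$-dimensional component of $X_j$, and $Y$ is an $i$-dimensional component of $X_i$ with $i>j$.
\end{itemize}
By Lemmas~\ref{sing} and~\ref{bad} every $X_j$ is intrinsic, and the connected components of the differences $X_j\setminus X_{j-1}$ form a Whitney stratification. Its stratum through $O$ is the last non-empty germ $X_j$, which contains $c$ by Proposition~\ref{contains}. Every Whitney stratification refines the canonical one \cite[Chapter~VI]{Te}.
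\end{proof}

\section{Equisingularity of ideals}
\label{secideals}

Let $g$ and $X$ be as before, let $T\subset X$ be a smooth germ at $O$, and $0<\alpha\leq1$. Given a constant $C$, write $a\sim b$ if $a\leq Cb^\alpha$ and $b\leq Ca^\alpha$.

\begin{definition}
The ideal $(g)$ is \emph{$\alpha$-trivial along $T$} if there are $C,\epsilon>0$ with the following property. For each $p\in T$ near $O$ there is a bijection $\phi_p$, from a set containing $B(p,\epsilon)$ onto a set containing $B(O,\epsilon)$, such that
\[\phi_p(p)=O,\qquad|\phi_p(x)-\phi_p(y)|\sim|x-y|,\qquad|g(\phi_p(x))|\sim|g(x)|.\]
\end{definition}

No regularity in $p$ is required.

\begin{theo}
\label{holder}
There is $\alpha_0<1$, depending on $g$ and $T$, such that if $(g)$ is $\alpha$-trivial along $T$ for some $\alpha>\alpha_0$, then $T$ is contained in a canonical stratum of $X$.
\end{theo}
\begin{proof}
Otherwise there are a holomorphic arc $c$ in $T$, not contained in the canonical stratum through $O$, and trivialisations with exponents $\alpha_j\to1$ and constants $C_j,\epsilon_j$. Choose $t_j\to0$ so small that the $j$-th trivialisation is defined at $p=c(t_j)$, and that $C_j$ and $1/\epsilon_j$ are at most $t_j^{-1/j}$. Call $\phi_j$ the corresponding map.

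With these choices, $\Phi((x_j)):=(\phi_j(x_j))$ is a well-defined bijection of $\calM$ which preserves $v(x-y)$ and $v(g(x))$, and $\Phi(c)=0$. Its frame satisfies~(\ref{hyp}), because $g$ sends $\calM\cap K_0^n$ into $K_0^r$. This contradicts Theorem~\ref{criterion}.
\end{proof}

\section{Equisingularity of sets}
\label{secsets}

Now only the set $X$ is given, and we have to find equations for it which satisfy~(\ref{hyp}).

\begin{definition}
The germ $X$ is \emph{bi-Lipschitz trivial along $T$} if there are $C,\epsilon>0$ with the following property. For each $p\in T$ near $O$ there is a $C$-bi-Lipschitz homeomorphism $\phi_p$, with $\phi_p(p)=O$, between subsets of $X$ containing $X\cap B(p,\epsilon)$ and $X\cap B(O,\epsilon)$. The triviality is \emph{ambient} if $\phi_p$ extends to a $C$-bi-Lipschitz homeomorphism between sets containing the two balls.
\end{definition}

A bi-Lipschitz homeomorphism $(X,T)\cong(X_0\times T,\{O\}\times T)$ gives such maps, by translation in $T$.

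\subsection{Rescaling limits}

We use the theorems of Lelong, Bishop and Stoll on volumes and limits of analytic sets, and the continuity of proper intersections; see~\cite{Ch}. Let $Z$ be an irreducible germ at $O$, of dimension $d\geq1$ and multiplicity $m$. Let $(a_j)$ represent a point $a\in\calM$. A \emph{scale} is a positive sequence $r=(r_j)$ with $\lim_\omega r_j=0$. Two scales are identified when their ratio has a finite non-zero $\omega$-limit.

Let $\theta_j(R)$ be the volume of $Z\cap B(a_j,R)$ divided by that of the ball of radius $R$ in $\CC^d$. It is continuous and non-decreasing in $R$, and $\lim_\omega\theta_j(R)$ decreases to $m$ as $R\to0$. Consequently the cycles $(Z-a_j)/r_j$ have an $\omega$-limit $Y_r$, the \emph{rescaling limit}. It is an effective algebraic cycle of degree at most $m$, and its support is the limit of the supports. The volume ratio of $Y_r$ at $O$ grows from $\mult_OY_r$ to $\deg Y_r$. The integer
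\[\delta(r):=\deg Y_r-\mult_OY_r\geq0\]
vanishes if and only if all the components of $Y_r$ are cones. We say that $r$ is a \emph{jump} of $Z$ at $(a_j)$ if $\delta(r)>0$.

\begin{lema}
\label{chow}
There is a holomorphic mapping $g_Z$ with zero set $Z$ such that, whenever $v(g_Z(a))$ is finite,
\[v(g_Z(a))=\sum_{r\text{ jump}}\delta(r)\,v(r).\]
Moreover, if $a\in K_0^n$ then $v(r)$ is fixed for every jump $r$.
\end{lema}
\begin{proof}
Take a linear map $\pi_0:\CC^n\to\CC^d$ whose kernel meets the tangent cone of $Z$ only at $O$. For $\pi$ near $\pi_0$ and $x$ near $O$, let $z_1,\dots,z_m$ be the points of $Z$ near $O$ with $\pi(z_i)=\pi(x)$, counted with multiplicity. For a linear form $\ell$, the elementary symmetric functions of the numbers $\ell(z_i-x)$ are holomorphic in $(x,\pi,\ell)$. The products
\[P_{\pi,\ell}(x):=\prod_i\ell(z_i-x)\]
generate the Chow ideal of $Z$, whose zero set is $Z$. Let $g_Z$ be a system of generators. Ideals are closed under uniform limits, so the $P_{\pi,\ell}$ with $(\pi,\ell)$ in any dense set already generate this ideal.

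Let $r$ be a jump. For general $\pi$, the space $\ker\pi$ meets $Y_r$ properly, with $\delta(r)$ points outside $O$, counted with multiplicity. For $x=a_j$, these points are the limits of $\delta(r)$ of the vectors $(z_i-a_j)/r_j$. If $\ell$ is general, the corresponding elements $\ell(z_i-a)$ of $K$ have valuation $v(r)$. When $a\in K_0^n$ they are roots of a monic polynomial over $K_0$, so they lie in $K_0$. This proves the last assertion. Different jumps use different points $z_i$, so there are finitely many jumps and $\sum\delta(r)\leq m$.

Assume that $v(g_Z(a))$ is finite. Then $a_j\notin Z$ for $\omega$-almost all $j$, and $\theta_j$ vanishes near $0$. For any non-integer $s\in(0,m)$ there is therefore a scale with $\theta_j(r_j)=s$, and it satisfies $\mult_OY_r<s<\deg Y_r$. Hence $\sum\delta(r)=m$, and the jumps account for all the points $z_i$. So $v(P_{\pi,\ell}(a))=\sum\delta(r)v(r)$ for general $(\pi,\ell)$, which proves the formula.
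\end{proof}

\begin{theo}
\label{sets}
Let $X$ be a complex analytic germ which is bi-Lipschitz trivial along $T$. Then either $T$ is contained in a canonical stratum of $X$, or a rescaling limit of a component of $X$ has a component $Y$ which is a false cone. If the triviality is ambient, then $Y$ is carried to a cone by a bi-Lipschitz homeomorphism of $(\CC^n,O)$.
\end{theo}
\begin{proof}
We may assume that $\dim T\geq1$, and also that the triviality is ambient. For the latter, extend $\phi_p$ and $\phi_p^{-1}$ to maps $F,G:\CC^n\to\CC^n$ with uniformly bounded Lipschitz constants. Then
\[(x,y)\mapsto\big(y+F(x),\ x-G(y+F(x))\big)\]
is a uniformly bi-Lipschitz homeomorphism of $\CC^{2n}$ extending $\phi_p$ on $X\times\{O\}$.

Let $c$ be a holomorphic arc in $T$, take any $t_j\to0$, and put $\phi_j:=\phi_{c(t_j)}$. These maps induce a bijection $\Phi$ of $\calM$ preserving $v(x-y)$, and hence a frame $\calF\ni c$. Let $g$ generate the product of the ideals $(g_Z)$, where $Z$ runs over the components of $X$. If~(\ref{hyp}) holds for every $c$, Theorem~\ref{criterion} gives the first alternative.

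Otherwise, by Lemma~\ref{chow}, there are a sequence $(a_j)$ representing a point of $\calF$, a component $Z$, and a jump $r$ of $Z$ at $(a_j)$ such that $v(r)$ is not fixed. The sequence $a'_j:=\phi_j(a_j)$ represents a point of $K_0^n$. By the same lemma, $r$ is not a jump of any component of $X$ at $(a'_j)$. So the limit of $(X-a'_j)/r_j$ is a cone.

By the Arzel\`a--Ascoli theorem the maps $x\mapsto(\phi_j(a_j+r_jx)-a'_j)/r_j$ have an $\omega$-limit. It is a bi-Lipschitz homeomorphism of $(\CC^n,O)$, and it carries the limit of $(X-a_j)/r_j$ onto that cone. Bi-Lipschitz homeomorphisms between complex analytic sets preserve smooth points~\cite{Sa1}, and hence irreducible components. Since $r$ is a jump, $Y_r$ has a component which is not a cone. If it is a component of the limit of $(X-a_j)/r_j$, it is the required false cone.

To see that this is no restriction, apply the last paragraph to the components separately. The maps $\phi_j$ preserve the local dimension, so they preserve the union $X^{(d)}$ of the components of dimension $d=\dim Z$. The limit of $(X^{(d)}-a'_j)/r_j$ is a cone. The limit of $(X^{(d)}-a_j)/r_j$ has pure dimension $d$, so every component of $Y_r$ is one of its components.
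\end{proof}

\subsection{The case of hypersurfaces}

\begin{theo}
\label{hypersurfaces}
Let $X\subset\CC^n$ be a hypersurface germ, with arbitrary singularities, which is ambient bi-Lipschitz trivial along $T$. Then $T$ is contained in a canonical stratum of $X$ in each of the following cases:
\begin{enumerate}
\item every irreducible component of $X$ has multiplicity at most $3$,
\item the metric Zariski conjecture holds for irreducible homogeneous polynomials in $n$ variables.
\end{enumerate}
\end{theo}
\begin{proof}
Otherwise Theorem~\ref{sets} gives a false cone $Y$, which is a hypersurface and is ambient bi-Lipschitz equivalent to an irreducible cone. Rescaling the equivalence shows that the tangent cones $C_0$ and $C_\infty$ of $Y$, at $O$ and at infinity, are ambient bi-Lipschitz equivalent to that cone. The multiplicities with which they occur are bi-Lipschitz invariants (\cite{FS} at a point, \cite{FFS} at infinity), so they are equal to $1$. Therefore
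\[\deg C_0=\mult_OY<\deg Y=\deg C_\infty.\]
This is impossible in case (2).

In case (1) we have $\deg Y\leq3$. If $C_0$ is a hyperplane, then $C_\infty$ is smooth by~\cite{Sa1}, and hence of degree $1$. So $C_0$ is an irreducible quadric cone and $C_\infty$ is defined by a cubic form $f$. The singular set of $C_0$ is a linear space; let $s$ be its dimension. By~\cite{Sa1} the critical set of $f$ is smooth of dimension $s$.

The Milnor fibre of an irreducible germ is homotopy equivalent to the universal abelian cover of its local complement, so its homology is an ambient topological invariant. Hence, at each critical point, the Milnor fibre of $f$ has the homology of a sphere of dimension $n-s-1$. In particular the generic transversal Milnor number is $1$, and so is the top L\^e number $\lambda^s$ at $O$. L\^e and Massey~\cite{LM} proved that if the reduced Betti number of degree $n-s-1$ equals $\lambda^s$, then $f$ is a $\mu$-constant family of isolated singularities along its critical set. Thus the restriction of $f$ to a generic $(n-s)$-plane through $O$ has Milnor number $1$. This is impossible for a cubic form.
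\end{proof}

\section{Examples}

The first example shows why configurations of several points are needed. It is one of the families of~\cite{FdB} discussed in the last section of~\cite{FM}.

\begin{example}
Let $X\subset\CC^6$ be defined by
\[g=x_3(y_1^2-y_2^2)+2x_2y_1y_2+x_1(x_1+s)y_2^2,\]
and let $c$ parametrise the $s$-axis by $s=t$.
\end{example}

Give a weight $\rho>0$ to the block $x-c$. The last summand of $g$ then has order greater than $3\rho$, so the leading part is the cubic $q=x_3(y_1^2-y_2^2)+2x_2y_1y_2$. According to the weight of the block $g$, the set $L_w(\Gamma)$ is $\CC^6\times\{0\}$, the graph of $q$, or $V(q)\times\CC$. Each of them is $w$-homogeneous, so $\Gamma$ is conical.

On the other hand, the points of multiplicity $3$ form two lines through $O$, given by $x_2=x_3=y_1=y_2=x_1(x_1+s)=0$. The canonical stratum through $O$ is therefore a point. By Sections~\ref{secconical} and~\ref{secstrat}, some power $\Gamma^p$ is not conical. The splitting, which escapes the Milnor fibration and the L\^e numbers, is detected by several points although not by one.

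The second example shows that a proof of the conjecture must use the complex structure.

\begin{example}
Let $X\subset\RR^3$ be the cubic cone $z^3+z(x^2+y^2)=x^3$, and let $T$ be the $y$-axis.
\end{example}

The left hand side is strictly increasing in $z$, with positive derivative outside $O$. So $X$ is the graph of a function $h(x,y)$ which is homogeneous of degree $1$ and smooth outside the origin, hence Lipschitz. Thus $X$ is ambient bi-Lipschitz trivial along $T$. Whitney's condition (a) at $O$ would force $\partial h/\partial y=0$ everywhere, which is false. The real analogue of Theorem~\ref{hypersurfaces}(1) fails, and $X$ with a base point in $T\setminus\{O\}$ is a real false cone.

\end{document}
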